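\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}

\title{Nash Implementation Without Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask which social choice rules can be Nash implemented by a finite mechanism in which every sequence of better responses ends in an equilibrium. For finite environments with a bad outcome, we give a necessary and sufficient condition. Whenever it holds, a single mechanism makes all such sequences polynomially short, whatever the starting point and the order of moves. On unrestricted voting, assignment and matching domains, every efficient Nash implementable rule satisfies the condition. With transfers, Maskin monotonicity is necessary and sufficient. The bad outcome cannot be dropped for mechanisms, but for rights structures we obtain a characterization without it.
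\end{abstract}

\tableofcontents

\section{Introduction}

A committee of three must appoint one of two candidates, and it should appoint the one whom a majority prefers. A plain vote can fail: if all three vote for the wrong candidate, nobody can change the result. Suppose instead that a unanimous vote leaves the post vacant, which every member considers the worst result. Now the right candidate wins in every pure equilibrium. Moreover, let the members start from any ballots and revise them one at a time, in any order, whenever this benefits them. Once the post is filled, a member only ever switches to her favorite. The committee therefore reaches an equilibrium within four moves.

The general mechanisms of implementation theory do not behave in this way. They remove unwanted equilibria through an integer or modulo game, in which agents can outbid one another forever (Maskin, 1999; Saijo, 1988). This has long been a central objection to the theory (Jackson, 1992). Korpela, Lombardi and Saulle (2021) respond to it on their way to rotation programs. For every efficient and monotonic rule they build a finite rights structure in which, from any state, \emph{some} sequence of myopic improvements leads to a socially optimal outcome. Other sequences need not. In their structure, two agents who disagree about two undesirable outcomes can move back and forth between them indefinitely.

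We require that \emph{every} sequence of improvements terminate, and that the equilibrium outcomes be exactly the socially optimal ones. We call this \emph{convergent implementation}. Let $n$ be the number of agents, and let $k$ bound the number of consequences that one agent distinguishes, such as candidates, jobs or partners.

Section 3 treats rights structures. A condition called \emph{hereditary monotonicity} is necessary and sufficient, and it yields convergence within $2n^2k^3$ moves (Theorem 1).

Section 4 treats ordinary normal-form mechanisms, when the planner has an outcome that all agents consider worst. A condition called \emph{convergence monotonicity} is necessary and sufficient, on any domain and for any $n\ge2$. When it holds, the mechanism can be chosen so that messages have $O(n^2k^2)$ bits and no improvement path has more than $2n^2k^5$ moves (Theorem 2). So a planner who can exclude cycles at all can also make convergence fast.

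Section 5 shows that in the standard environments convergence costs nothing. On an unrestricted domain with a bad outcome, every efficient Nash implementable rule is convergently implementable (Theorem 3). This covers the efficient rule for job assignment and the stable rule for marriage problems. With transfers, Maskin monotonicity alone characterizes convergent implementation (Theorem 4). Section 6 shows that the committee above cannot do without the threat of a vacancy. The Appendix contains the proofs.

\subsection*{Related Literature}

We know of no earlier characterization of Nash implementation by games with the finite improvement property of Monderer and Shapley (1996). The closest general results are those of Cabrales (1999) and Cabrales and Serrano (2011). Their agents choose among better or best responses at random, and convergence relies on the right moves having positive probability. Koray and Yildiz (2018) and Korpela, Lombardi and Vartiainen (2020) add external stability requirements to the core of a rights structure. Banerjee, Chen and Sun (2025) use lotteries and transfers to implement monotonic functions in correlated equilibrium, which controls long-run frequencies under regret matching. For environments with transfers, there are also potential, supermodular and contractive mechanisms (Sandholm, 2002; Mathevet, 2010; Healy and Mathevet, 2012).

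A separate literature asks which game forms are acyclic (Boros et al., 2010; Kukushkin, 2011; Meir et al., 2017). Kukushkin shows that a game form with an ordinal potential for all preferences is dictatorial. Theorems 2 and 3 show how much one commonly disliked outcome changes this. With it, every efficient Nash implementable rule on the domain of all strict preferences is implemented by an ordinal potential game.

We borrow several tools. Menus of attainable outcomes and the bad outcome assumption come from Moore and Repullo (1990), and the computation of menus by repeated deletion from Sj\"ostr\"om (1991). Our planner revises a guess after each counterexample, as in Angluin (1988), and must recover from an arbitrary initial state, as in Dijkstra (1974).

\section{The Setup}

The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ has a finite nonempty set $X_i$ of \emph{consequences}, with $|X_i|\le k$. The set of \emph{outcomes} is $Z\subseteq X_1\times\dots\times X_n$. For $B\subseteq Z$ we write $B_i=\{x_i\mid x\in B\}$, and we assume $Z_i=X_i$. In a voting problem all the $X_i$ equal the set of candidates and $Z$ is the diagonal. In an assignment problem $X_i$ is the set of jobs, so that $k=n$ although $|Z|=n!$. Throughout, $K=nk^2$.

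A \emph{profile} $R$ gives each agent a complete and transitive preference $R_i$ on $X_i$. She ranks outcomes by her own consequence. The profile is \emph{strict} if nobody is indifferent between two distinct consequences. We write $L_i(a,R)=\{b\in X_i\mid aR_ib\}$. The \emph{reverse} $R^-$ of $R$ turns every agent's ranking upside down.

The \emph{domain} $\RR$ is any nonempty set of profiles. A \emph{social choice rule} (SCR) $F$ assigns a nonempty set $F(R)\subseteq Z$ to each $R\in\RR$. It is \emph{efficient} if it never selects an outcome $x$ when some outcome is weakly better than $x$ for all agents and strictly better for one. It is \emph{monotonic} if $x\in F(R)$ and $L_i(x_i,R)\subseteq L_i(x_i,R')$ for all $i$ imply $x\in F(R')$. It satisfies \emph{no veto power} if $x\in F(R)$ whenever at least $n-1$ agents regard $x$ as a best outcome.

A \emph{bad outcome} is an additional outcome $z_0\notin Z$ that every agent, at every profile, finds strictly worse than all outcomes in $Z$.

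We consider two kinds of institutions. A \emph{mechanism} consists of message sets $M_i$ and an outcome function $g$ on $M=\prod_iM_i$, with values in $Z$, or in $Z\cup\{z_0\}$ if there is a bad outcome. An \emph{improving move} at $R$ is a change in one agent's message that makes her strictly better off. A \emph{rights structure} (Koray and Yildiz, 2018) consists of a set of states $S$, an outcome function $h:S\to Z$, and for each pair of states a family $\gamma(s,s')$ of nonempty coalitions. Passing from $s$ to $s'$ is an improving move if all members of some coalition in $\gamma(s,s')$ strictly prefer $h(s')$ to $h(s)$.

In either case an \emph{improvement path} is a sequence of consecutive improving moves, and its length is the number of moves. A \emph{rest point} is a message profile or state with no improving move. Rest points are the pure Nash equilibria of a mechanism and the core states of a rights structure.

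\begin{definition}[Convergent Implementation]
A mechanism or rights structure \emph{convergently implements} $F$ if, at every $R\in\RR$,
\begin{itemize}
\item[(i)] the set of outcomes of rest points is $F(R)$, and
\item[(ii)] there is no infinite improvement path.
\end{itemize}
\end{definition}

For a mechanism, (i) alone is Nash implementation. For a finite institution, (ii) implies that the rest points form the myopic stable set of Demuynck et al.\ (2019). Convergent implementation is then stronger than the implementation in myopic stable sets of Korpela, Lombardi and Saulle (2021).

All our conditions use the following notion.

\begin{definition}[Safe Position]
A \emph{position} $(x;A)$ consists of an outcome $x\in Z$ and, for each agent, a \emph{menu} $A_i\subseteq X_i$ containing $x_i$. It is \emph{safe} if $x\in F(R)$ for every $R\in\RR$ such that $A_i\subseteq L_i(x_i,R)$ for all $i$.
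\end{definition}

At a safe position, if nobody wants anything else from her menu, then the current outcome is socially optimal. Enlarging menus preserves safety, and we use this fact without further mention. We write $(y;A,B_{-i})$ for the position in which agent $i$ has the menu $A$ and each $j\ne i$ has the menu $B_j$.

\section{Towards Convergent Nash Implementation}

We begin with rights structures, where the main idea is easiest to see. No bad outcome is needed in this section.

\begin{definition}[Hereditary Monotonicity]
$F$ satisfies \emph{hereditary monotonicity} if there is a set $B\subseteq Z$ containing the range of $F$ such that, for every $R\in\RR$:
\begin{itemize}
\item[(H1)] every $x\in F(R)$ forms a safe position with the menus $L_i(x_i,R)\cap B_i$;
\item[(H2)] every nonempty $D\subseteq B$ contains an $x$ that forms a safe position with the menus $(L_i(x_i,R)\cap B_i)\cup(B\setminus D)_i$.
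\end{itemize}
\end{definition}

Part (H1) is monotonicity relative to a set, familiar from core implementation (Koray and Yildiz, 2018; Korpela, Lombardi and Vartiainen, 2020). Part (H2) says that no set $D$ is a trap. At some outcome of $D$, the planner can safely withhold every improving move that stays inside $D$.

\begin{theorem}\label{th:rights}
$F$ is convergently implementable by a rights structure if and only if it satisfies hereditary monotonicity. In that case the rights structure can be chosen finite, with rights given only to single agents, and with no improvement path longer than $2n^2k^3$.
\end{theorem}

Each state of the implementing structure stores a guess about preferences. A move that the guess predicts brings the outcome closer to one that is optimal under the guess. Any other move reveals a true comparison, and the guess is corrected. Only a few corrections can occur, even if the information stored at the start is false.

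On restricted domains, convergence is a real constraint.

\begin{example}
Three voters rank four candidates $w,a,b,c$. The domain consists of the strict profiles with a Condorcet winner, and $F$ selects that winner. This rule is efficient and monotonic, and it satisfies no veto power, so it is Nash implementable (Maskin, 1999). Its range is $Z$, which forces $B=Z$.

Let everyone rank $w$ first at $R$, and let $D=\{a,b,c\}$ form a majority cycle. Given $x\in D$, take $y\in D$ that two voters prefer to $x$. Move $y$ to the top for these two voters, and move $w$ to the bottom for everyone. Each voter now weakly prefers $x$ to all of $L_i(x,R)\cup\{w\}$, but $F$ selects $y$. Hence (H2) fails.
\end{example}

\section{Convergent Nash Implementation}

Mechanisms add two difficulties. First, an agent who moves keeps the menu she had, because the others' messages have not changed. Second, every move can be undone, so the planner's stored information can run backwards. The second difficulty already matters with two outcomes.

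\begin{example}\label{ex:reverse}
Two agents choose between $a$ and $b$. At $R$, agent 1 prefers $a$ and agent 2 prefers $b$. At $R'$, agent 1 prefers $b$ and agent 2 is indifferent. At $R''$, agent 1 is indifferent and agent 2 prefers $a$. Let $F(R)=F(R'')=\{a\}$ and $F(R')=\{b\}$. This rule satisfies hereditary monotonicity. It is also Nash implementable: let agent 1 either impose $a$ or play matching pennies for $a$ and $b$ with agent 2.

In any implementing mechanism, agent 1 must be able to change $a$ into $b$ wherever $a$ occurs, because of $R'$. Agent 2 must be able to change $b$ into $a$ wherever $b$ occurs, because of $R''$. In a finite mechanism these moves contain a cycle. Traversed backwards, it is an improvement cycle at $R$.
\end{example}

Reversed profiles must therefore enter the characterization, even when they lie outside the domain.

\subsection{Unraveling}

Fix a list $Y=(Y_i)_{i\in N}$ of nonempty sets $Y_i\subseteq X_i$. These are the consequences that the mechanism will use. A nonempty menu $A\subseteq Y_i$ is \emph{viable} for $i$ if, for each $a\in A$, there is a safe position $(y;A,Y_{-i})$ with $y_i=a$. Unions of viable menus are viable.

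Let $Q$ be a profile and let $c\in X_i$. We define the largest menu that can be offered to agent $i$, when she holds $c$, if agents with preferences $Q$ are to be brought to rest within $r$ rounds. Put $E_i^0(c,Q)=\emptyset$. Let $E_i^{r+1}(c,Q)$ be the union of all viable menus $A\ni c$ with the following property:
\begin{equation}\label{star}
\begin{gathered}
\text{for each }a\in A\setminus L_i(c,Q)\text{ there is a safe position}\\
\bigl(y;A,(E_j^r(y_j,Q))_{j\ne i}\bigr)\text{ with }y_i=a.
\end{gathered}
\end{equation}
If this union is nonempty, it is itself viable, contains $c$, and satisfies (\ref{star}). By induction the sets increase with $r$. Their sizes, summed over $i$ and $c$, are at most $K$, so they are constant from $r=K$ on. We say that $Q$ \emph{unravels} if $E_i^K(c,Q)=Y_i$ for all $i\in N$ and $c\in Y_i$.

\subsection{Characterization Results}

\begin{definition}[Convergence Monotonicity]
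$F$ satisfies \emph{convergence monotonicity} if there is a list $Y$ such that, for every $R\in\RR$:
\begin{itemize}
\item[(C1)] for each $x\in F(R)$ there is a safe position $(x;C)$ in which every $C_i$ is viable and contained in $L_i(x_i,R)$;
\item[(C2)] both $R$ and $R^-$ unravel.
\end{itemize}
\end{definition}

Part (C1) is a static requirement of the kind found in Condition $\mu$ of Moore and Repullo (1990). Part (C2) is the dynamic requirement. It is checked one profile at a time, as though the planner knew which profile drives the agents' moves. The content of the next theorem is that these separate plans can always be merged into one mechanism.

Recall that an \emph{ordinal potential} is a function on message profiles that rises under a unilateral deviation if and only if the deviator strictly gains.

\begin{theorem}\label{th:main}
Suppose that there is a bad outcome. The following are equivalent.
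\begin{itemize}
\item[(a)] $F$ is convergently implementable by a finite mechanism.
\item[(b)] $F$ satisfies convergence monotonicity.
\item[(c)] $F$ is convergently implementable by a mechanism whose messages have $O(n^2k^2)$ bits and in which, at every $R\in\RR$, no improvement path is longer than $2n^2k^5$.
\end{itemize}
If all profiles in $\RR$ are strict, these are also equivalent to:
\begin{itemize}
\item[(d)] $F$ is Nash implementable by a finite mechanism that has an ordinal potential at every $R\in\RR$.
\end{itemize}
Moreover, (b) can be decided in time polynomial in $n$, $|Z|$ and $|\RR|$.
\end{theorem}

The bounds in (c) do not depend on the number of profiles. The mechanism is deterministic, and the bad outcome never occurs after the first move of a path. Under (d), cycles containing an improvement are excluded even if agents also make moves that leave them indifferent.

The mechanism in (c) again stores a guess, which now ranges over the domain and its reverses. It also stores the name of the last mover. This forces every improvement path to run the planner's procedure first backwards and then forwards. Running it backwards under $R$ is the same as running it forwards under $R^-$, so both phases are short.

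\section{Voting, Assignment And Transfer Problems}

\subsection{Unrestricted Domains}

When all strict profiles are possible, efficiency and monotonicity imply the dynamic parts of both conditions.

\begin{theorem}\label{th:full}
Let $\RR$ contain every strict profile, and let $F$ be efficient.
\begin{itemize}
\item[(a)] $F$ is convergently implementable by a rights structure if and only if it is monotonic.
\item[(b)] Suppose that there is a bad outcome. Then $F$ is convergently implementable by a finite mechanism if and only if it is Nash implementable. In particular, monotonicity and no veto power are sufficient.
\end{itemize}
The bounds of Theorems \ref{th:rights} and \ref{th:main} apply.
\end{theorem}

The proof prunes the graph of $F$ until the remaining positions support one another and admit a lexicographic potential. This potential has exponentially many values. Theorems \ref{th:rights} and \ref{th:main} then supply the polynomial bounds.

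Consider two problems from Korpela, Lombardi and Saulle (2021). In the \emph{job assignment problem}, $n$ agents have arbitrary strict preferences over $n$ jobs, and each receives one job. The rule that selects all efficient assignments is monotonic. It satisfies no veto power, because the jobs of $n-1$ agents determine the assignment.

In the \emph{marriage problem} of Knuth (1976), $n/2$ men and $n/2$ women have arbitrary strict preferences over the other side, and $Z$ is the set of perfect matchings. Stable matchings exist (Gale and Shapley, 1962) and are efficient. The stable rule is monotonic, since raising an agent's partner in her ranking creates no blocking pair. It satisfies no veto power, since a blocking pair needs two dissatisfied agents.

\begin{corollary}
Suppose that leaving everyone unassigned is a bad outcome. Then the efficient rule for job assignment and the stable rule for marriage are convergently implementable by finite mechanisms. Every improvement path has at most $2n^7$ moves.
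\end{corollary}

By contrast, under Knuth's process of divorce and remarriage there are matchings from which no stable matching can be reached (Tamura, 1993).

\subsection{Environments With Transfers}

Now let an outcome be a decision $d$ together with transfers $t\in\mathbb{R}^n$. In state $\theta$, which belongs to a finite set $\Theta$, agent $i$ has utility $v_i(d,\theta)+t_i$. Her consequence is the pair $(d,t_i)$. The rule $F$ selects a finite nonempty set of outcomes in each state. We assume neither efficiency nor a rich domain, and we do not impose budget balance.

\begin{theorem}\label{th:money}
With transfers, $F$ is convergently implementable by a finite deterministic mechanism if and only if it is monotonic.
\end{theorem}

\section{Discussion}

\subsection{The Role Of The Bad Outcome}

With three or more agents, Maskin's theorem needs no bad outcome. Its convergent version does. Majority rule for our committee is efficient and monotonic, and it satisfies no veto power.

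\begin{proposition}\label{pr:bad}
Let three agents have arbitrary strict preferences over two candidates. No finite mechanism whose only outcomes are these candidates convergently implements majority rule.
\end{proposition}

\subsection{Concluding Remarks}

Given a bad outcome, the cycles of the canonical mechanisms are not needed for efficient rules on unrestricted domains. Nor are they needed in environments with transfers. On other domains, convergence monotonicity says exactly when they can be avoided.

These results concern pure strategies, with one agent moving at a time in a mechanism. They do not exclude unwanted mixed equilibria. The bounds count moves and bits, while the computation of the outcome function may require the whole table of $F$. We do not know the best exponents, and the characterization for mechanisms without a bad outcome remains open.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
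\subsection*{Proofs}

We first describe the information that the planner stores. A \emph{comparison} is a statement of the form ``agent $i$ strictly prefers $a$ to $c$''. Let $\QQ$ be a nonempty set of profiles. A \emph{record} over $\QQ$ is a pair $(I,Q)$, where $Q\in\QQ$ is the \emph{guess} and $I$ is a set of comparisons true at $Q$.

Let $e$ be a comparison that is false at $Q$. If some profile in $\QQ$ satisfies $I\cup\{e\}$, the \emph{revision} of $(I,Q)$ by $e$ is $(I\cup\{e\},Q')$, where $Q'$ is the first such profile in a fixed enumeration. Otherwise the revision is $(\emptyset,Q)$, and we call it a \emph{reset}.

\begin{lemma}\label{lem:record}
Start from any record. A sequence of revisions by comparisons that are all true at one profile $T\in\QQ$ has length at most $K-1$.
\end{lemma}

\begin{proof}
Every record has $|I|\le nk(k-1)/2$. A revision other than a reset enlarges $I$, since $e$ is false at $Q$. After a reset, $I$ contains only comparisons true at $T$, so there is no second reset. The length is thus at most $nk(k-1)+1\le K-1$.
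\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:rights}}]
\emph{Necessity.} Let $(S,h,\gamma)$ convergently implement $F$, and put $B=h(S)$. Fix $R\in\RR$, $D\subseteq B$ and a state $s$ with outcome $x$. Suppose that no improving move at $R$ leads from $s$ to a state with outcome in $D$. We claim that $x$ is safe with the menus $(L_i(x_i,R)\cap B_i)\cup(B\setminus D)_i$.

Let these menus be contained in the sets $L_i(x_i,R')$, and let $J\in\gamma(s,s')$. If $h(s')\notin D$, nobody gains from this move at $R'$. If $h(s')\in D$, some member of $J$ does not gain from it at $R$, and hence does not gain at $R'$. So $s$ is a rest point at $R'$, and $x\in F(R')$. This proves the claim.

Taking $D=B$ and $s$ a rest point gives (H1). For nonempty $D$, some state with outcome in $D$ has no improving move to another such state, since there is no infinite path. This gives (H2).

\emph{Sufficiency.} For each $Q\in\RR$, list the elements of $B$ by repeatedly applying (H2) to the set $D$ of outcomes not yet listed. For $x\in F(Q)$, let $A_i(x,Q)=L_i(x_i,Q)\cap B_i$. For other $x\in B$, let $A_i(x,Q)$ consist of $L_i(x_i,Q)\cap B_i$ and agent $i$'s consequences at the outcomes listed before $x$. All the positions $(x;A(x,Q))$ are safe. For $a\in B_i$, let $y(Q,i,a)$ be the first outcome in the list for $Q$ that gives $a$ to agent $i$.

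The states are the triples $(x,I,Q)$, where $x\in B$ is the outcome and $(I,Q)$ is a record over $\RR$. At such a state, agent $i$ has one right for each $a\in A_i(x,Q)\setminus\{x_i\}$.

\smallskip\noindent\textbf{RULE 1:} If $a\notin L_i(x_i,Q)$, she may move to $(y(Q,i,a),I,Q)$.

\smallskip\noindent\textbf{RULE 2:} Otherwise she may move to $(y(Q',i,a),I',Q')$, where $(I',Q')$ is the revision of $(I,Q)$ by ``$i$ strictly prefers $a$ to $x_i$''.

\smallskip
There are no other rights. By safety, every rest point at $R$ has its outcome in $F(R)$. Conversely, $(x,\emptyset,R)$ is a rest point at $R$ for each $x\in F(R)$.

On an improvement path at $R$, every revision uses a comparison true at $R$. By Lemma \ref{lem:record}, Rule 2 is used at most $K-1$ times. Rule 1 keeps $Q$, moves strictly earlier in its list, and lands on one of the at most $nk$ outcomes $y(Q,i,a)$. It is therefore used at most $nk$ times in a row. The length is at most $Knk+K-1\le2n^2k^3$.
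\end{proof}

The next construction connects positions with mechanisms. A \emph{block system} consists of a finite nonempty set $S$ of states, a safe position $(x(s);A(s))$ for each $s\in S$, and for each agent a family $\Lambda_i$ of nonempty subsets of $S$, called \emph{$i$-blocks}. The $i$-blocks must cover $S$, and they may overlap. We require
\[
\{x_i(s')\mid s'\in\lambda\}=A_i(s)\qquad\text{whenever }s\in\lambda\in\Lambda_i.
\]
A \emph{step} at a profile $Q$ leads from $s$ to $s'$ if, for some $i$, they share an $i$-block and $i$ strictly prefers $x(s')$ to $x(s)$ at $Q$. The system is \emph{acyclic at $Q$} if the steps form no cycle. Acyclicity at $Q$ is equivalent to acyclicity at $Q^-$.

Given a bad outcome, a block system induces a mechanism. Identify $S$ and each $\Lambda_j$ with a cyclic group of the same size. Agent $i$ announces $m_i^0\in S$ and, for each $j\ne i$, an element $m_i^j\in\Lambda_j$. Put
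\[
s(m)=\sum_{i\in N}m_i^0,\qquad \lambda_j(m)=\sum_{i\ne j}m_i^j.
\]
Call $m$ \emph{consistent} if $s(m)\in\lambda_j(m)$ for all $j$. The outcome is $x(s(m))$ if $m$ is consistent, and $z_0$ otherwise.

\begin{lemma}\label{lem:mech}
In the induced mechanism, agent $i$ cannot change $\lambda_i(m)$. The states of the consistent profiles that she can reach from $m$ are exactly the members of $\lambda_i(m)$. Every improving move ends at a consistent profile. Finally, $m$ is a Nash equilibrium at $R\in\RR$ if and only if it is consistent and $A_i(s(m))\subseteq L_i(x_i(s(m)),R)$ for all $i$, and then its outcome is in $F(R)$.
\end{lemma}

\begin{proof}
Agent $i$'s message does not enter $\lambda_i$, and she can give $s$ and the other $\lambda_j$ any values. Given $s'\in\lambda_i(m)$, she can choose the state $s'$ and, for each $j\ne i$, a $j$-block containing it. In particular she can always avoid $z_0$. The remaining claims follow from the definitions of a bad outcome, a block system and safety.
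\end{proof}

\begin{lemma}\label{lem:unravel}
Given a block system, let $Y_i=\{x_i(s)\mid s\in S\}$. Then every menu $A_i(s)$ is viable, and every profile at which the system is acyclic unravels.
\end{lemma}

\begin{proof}
Let $a\in A_i(s)$. An $i$-block containing $s$ also contains a state $s'$ with $x_i(s')=a$ and $A_i(s')=A_i(s)$. The position of $s'$ is safe and $A_j(s')\subseteq Y_j$ for all $j$. So $A_i(s)$ is viable, and so is $Y_i$, the union of these menus.

Let the system be acyclic at $Q$, and let $\rho(s)$ be the largest number of consecutive steps from $s$. We show by induction on $\rho(s)$ that
\[
A_i(s)\subseteq E_i^{\rho(s)+1}(x_i(s),Q)\qquad\text{for all }i.
\]
If $a\in A_i(s)\setminus L_i(x_i(s),Q)$, the state $s'$ above has $\rho(s')<\rho(s)$. The induction hypothesis gives $A_j(s')\subseteq E_j^{\rho(s)}(x_j(s'),Q)$ for all $j$. Thus $A_i(s)$ satisfies (\ref{star}) with $c=x_i(s)$ and $r=\rho(s)$, which completes the induction.

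Now let $r=1+\max_s\rho(s)$. For $a\in Y_i$, choose $s$ with $x_i(s)=a$. The position $(x(s);Y_i,(E_j^r(x_j(s),Q))_{j\ne i})$ is safe. Hence $E_i^{r+1}(c,Q)=Y_i$ for every $c\in Y_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Each of (c) and (d) clearly implies (a).

\medskip\noindent\textbf{(a) implies (b).} Let $S$ be the set of message profiles with outcomes in $Z$. For $m\in S$ put $x(m)=g(m)$ and
\begin{equation}\label{attain}
A_i(m)=\{g(m_i',m_{-i})_i\mid (m_i',m_{-i})\in S\}.
\end{equation}
Nobody gains by deviating to $z_0$. So $m$ is an equilibrium at $R$ exactly when $A_i(m)\subseteq L_i(x_i(m),R)$ for all $i$, and the position of $m$ is therefore safe. Let the $i$-blocks be the classes of elements of $S$ with a common $m_{-i}$. This block system is acyclic at every $R\in\RR$, and hence at $R^-$. Lemma \ref{lem:unravel} gives (C2). It also gives (C1), with $C=A(m)$ for an equilibrium $m$ at $R$ whose outcome is $x$.

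\medskip\noindent\textbf{(b) implies (c).} Let $\QQ=\RR\cup\{R^-\mid R\in\RR\}$.

\smallskip\noindent\textbf{Step 1: States.} A state is a tuple $s=(x,A,\iota,I,Q,r)$. Here $(x;A)$ is a safe position with viable menus, $\iota\in N\cup\{0\}$ is the \emph{last mover}, $(I,Q)$ is a record over $\QQ$, and $r\in\{1,\dots,K\}$. We require that
\begin{equation}\label{inv}
\text{for each }i\ne\iota,\quad A_i\subseteq L_i(x_i,Q)\ \text{ or }\ A_i=E_i^r(x_i,Q).
\end{equation}
For $R\in\RR$ and $x\in F(R)$, part (C1) supplies an \emph{initial state} $(x,C,0,\emptyset,R,K)$.

For each state $s$, each agent $i\ne\iota$ and each $a\in A_i\setminus\{x_i\}$, we fix one \emph{$i$-successor} of $s$.

\smallskip\noindent\textbf{RULE 1:} Suppose that $a\notin L_i(x_i,Q)$. By (\ref{inv}), $A_i=E_i^r(x_i,Q)$. By (\ref{star}), there is a safe position $(y;A_i,(E_j^{r-1}(y_j,Q))_{j\ne i})$ with $y_i=a$. Its menus are nonempty, so they are viable and $r\ge2$. The successor has this position, last mover $i$, the same record, and counter $r-1$.

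\smallskip\noindent\textbf{RULE 2:} Suppose that $a\in L_i(x_i,Q)$. By viability, there is a safe position $(y;A_i,Y_{-i})$ with $y_i=a$. The successor has this position, last mover $i$, and counter $K$. Its record $(I',Q')$ is the revision of $(I,Q)$ by ``$i$ strictly prefers $a$ to $x_i$''. By (C2), $Y_j=E_j^K(y_j,Q')$ for all $j\ne i$. So these menus are viable and (\ref{inv}) holds.

\smallskip\noindent\textbf{Step 2: The mechanism.} Let $S$ be the smallest set that contains the initial states and is closed under successors. For each $s\in S$ whose last mover is not $i$, form an $i$-block from $s$ and its $i$-successors. Call $s$ the \emph{head} of this block. It is the only member whose last mover is not $i$.

All members of the block give agent $i$ the menu $A_i(s)$, and her consequences at these members make up that menu. The $i$-blocks cover $S$, since a state with last mover $i$ is an $i$-successor of a state in $S$. So we have a block system.

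By Lemma \ref{lem:mech}, every equilibrium outcome of the induced mechanism at $R$ lies in $F(R)$. The initial states show that every element of $F(R)$ is an equilibrium outcome. A state can be written with $O(nk^2)$ bits, and $|\Lambda_j|\le|S|$. Hence a message needs $O(n^2k^2)$ bits.

\smallskip\noindent\textbf{Step 3: Chains are short.} For $T\in\QQ$, a \emph{$T$-chain} is a sequence of states in which each is an $i$-successor of the previous one, for some agent $i$ who strictly prefers the new outcome at $T$. By Lemma \ref{lem:record}, a $T$-chain uses Rule 2 at most $K-1$ times. Because of the counter, it uses Rule 1 at most $K-1$ times in a row. It therefore has at most $K(K-1)+K-1=K^2-1$ links.

\smallskip\noindent\textbf{Step 4: Paths are short.} Consider a finite improvement path at $R\in\RR$ that starts at a consistent profile. All its profiles are consistent. Divide it into \emph{turns}, the maximal runs of moves by one agent. A turn has at most $k-1$ moves.

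During a turn of agent $i$ the block $\lambda_i$ is fixed. The turn leads from one member of this block to another that she strictly prefers. Call it \emph{forward} if it starts at the head, \emph{backward} if it ends at the head, and \emph{sideways} otherwise.

Suppose that a turn of agent $i$ is not backward. It ends at a state whose last mover is $i$. The next turn belongs to some $j\ne i$, and this state is the head of any $j$-block that contains it. So the next turn is forward. The path therefore consists of backward turns, then at most one sideways turn, then forward turns.

The endpoints of the forward turns form an $R$-chain. The endpoints of the backward turns, read in reverse order, form an $R^-$-chain. By Step 3 there are at most $2K^2-1$ turns. Allowing one more move for an inconsistent start, every path has length at most
\[
1+(k-1)(2K^2-1)\le2kK^2=2n^2k^5.
\]

\medskip\noindent\textbf{(a) implies (d) for strict profiles.} Take a mechanism as in (a). For a message profile $m$ with $g(m)\in Z$, let $\rho_R(m)$ be the length of the longest improvement path from $m$ at $R$. Define the \emph{type} of $m$ as $(g(m),A(m),(\rho_R(m))_{R\in\RR})$, with $A(m)$ as in (\ref{attain}). Let the states be the types. To form an $i$-block, take such an $m$, choose exactly one profile $(m_i',m_{-i})$ for each consequence in $A_i(m)$, and collect their types. Use all blocks that arise in this way.

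This is a block system, and by Lemma \ref{lem:mech} its induced mechanism Nash implements $F$. At any $R\in\RR$, agent $i$ strictly ranks any two distinct members of an $i$-block, and the one she prefers has the smaller $\rho_R$. Assign to each consistent profile the value $-\rho_R$ of its state. Assign one lower value to all inconsistent profiles. This function is an ordinal potential at $R$.

\medskip\noindent\textbf{Deciding (b).} Safety is checked by inspecting each $R\in\RR$. Viability and (\ref{star}) ask for witnesses for the elements of $A$, and a witness remains valid when $A$ grows. So the largest viable subset of a given set is found by repeatedly deleting elements that lack a witness. The same method finds the largest viable menu satisfying (\ref{star}), if there is one. The set $E_i^{r+1}(c,Q)$ equals this menu if it contains $c$, and is empty otherwise.

Say that $a\in Y_i$ \emph{passes} if, for every $Q\in\QQ$, there is a safe position $(y;Y_i,(E_j^K(y_j,Q))_{j\ne i})$ with $y_i=a$. If all elements pass, each $Y_i$ is viable and satisfies (\ref{star}) with $r=K$, so (C2) holds. Conversely, (C2) makes each $Y_i$ viable, and then all elements pass. Enlarging $Y$ preserves viability and enlarges the sets $E_i^r$. It therefore preserves both passing and (C1).

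Start from $Y=(X_i)_{i\in N}$ and repeatedly delete elements that do not pass. After at most $nk$ rounds, either some $Y_i$ is empty and (b) fails, or $Y$ is the largest list satisfying (C2). In the latter case it remains to test (C1) with the largest viable subsets of the sets $L_i(x_i,R)$. Since we may take $k\le|Z|$, all of this takes polynomial time.
\end{proof}

Theorem \ref{th:full} rests on the following lemma.

\begin{lemma}\label{lem:prune}
Let $\RR$ contain every strict profile, and let $F$ be monotonic. Then there is a block system that is acyclic at every profile. If $F$ is also efficient, every outcome in $Z$ occurs in it.
\end{lemma}

\begin{proof}
Write a strict profile as a word $w$: first agent 1's consequences from best to worst, then agent 2's, and so on. For a proper prefix $\sigma$ of such a word, let $i(\sigma)$ be the agent to whom the next letter belongs. Let $U(\sigma)$ be the set of her consequences not yet listed in her ranking. These are the possible next letters.

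By backward induction we define a nonempty set $W(\sigma)$ of pairs $(w,x)$, where $w$ begins with $\sigma$ and $x\in F(w)$. For a complete word, put $W(w)=\{w\}\times F(w)$. Call a proper prefix $\sigma$ \emph{full} if, for every $a\in U(\sigma)$, the set $W(\sigma a)$ contains a pair $(w,x)$ with $x_{i(\sigma)}=a$.
\begin{itemize}
\item If $\sigma$ is full, put $W(\sigma)=\bigcup_{a\in U(\sigma)}W(\sigma a)$.
\item Otherwise, choose an $a$ for which the requirement fails, and put $W(\sigma)=W(\sigma a)$.
\end{itemize}
Let $S$ be the set assigned to the empty prefix. Induction on the length of $\sigma$ shows that the set of pairs in $S$ whose words begin with $\sigma$ is either empty or equal to $W(\sigma)$.

Give $s=(w,x)\in S$ the outcome $x$ and the menus $L_i(x_i,w)$. This position is safe by monotonicity. Let $\sigma_i(s)$ be the prefix of $w$ that stops just before the letter $x_i$ in agent $i$'s ranking. Then $U(\sigma_i(s))=L_i(x_i,w)$.

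The prefix $\sigma=\sigma_i(s)$ is full. Otherwise $s\in W(\sigma)=W(\sigma a)$, where no pair in $W(\sigma a)$ gives agent $i$ the consequence $a$. But $w$ begins with $\sigma x_i$, so $a=x_i$, and $s$ is such a pair.

Let the $i$-blocks be the classes of states with a common value of $\sigma_i$. In the class with value $\sigma$, agent $i$'s menu is always $U(\sigma)$, and her consequence lies in it. For each $a\in U(\sigma)$, fullness gives a pair in $W(\sigma a)\subseteq S$ at which her consequence is $a$. This pair belongs to the class. So we have a block system.

Fix any profile $Q$, and break its ties to obtain a strict profile. Order words lexicographically, comparing their first differing letters by this strict preference of the agent concerned. A step by agent $i$ replaces a word beginning with $\sigma a$ by one beginning with $\sigma b$, where she strictly prefers $b$ to $a$. The word therefore rises in this order, and the system is acyclic at $Q$.

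Finally, let $F$ be efficient and $z\in Z$. At a strict profile $R$ where each agent $i$ ranks $z_i$ first, $F(R)=\{z\}$. By acyclicity, some state has no step at $R$. By safety, its outcome is $z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:full}}]
(a) Necessity follows from Theorem \ref{th:rights}, since (H1) implies monotonicity. Conversely, let $F$ be monotonic and put $B=Z$. Then (H1) holds. Fix $R\in\RR$ and a nonempty $D\subseteq Z$. In the system of Lemma \ref{lem:prune} there are states with outcomes in $D$. By acyclicity, one of them, say $s$, has no step at $R$ to another. Then $A_i(s)\subseteq L_i(x_i(s),R)\cup(Z\setminus D)_i$ for all $i$, which gives (H2). Theorem \ref{th:rights} applies.

(b) Necessity is immediate. Under either of the two sufficient conditions $F$ is monotonic (Maskin, 1999). Lemmas \ref{lem:unravel} and \ref{lem:prune} then give (C2) with $Y_i=X_i$ for all $i$.

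Suppose that some mechanism, finite or not, Nash implements $F$. The positions given by (\ref{attain}) are safe. Their menus are viable, because $A_i(m)$ does not depend on $m_i$. So the equilibria give (C1). Suppose instead that $F$ is monotonic and satisfies no veto power. Then every position $(y;A,X_{-i})$ is safe, so every nonempty menu is viable, and (C1) holds with $C_i=L_i(x_i,R)$. In both cases Theorem \ref{th:main} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:money}}]
Monotonicity is necessary for Nash implementation (Maskin, 1999). For sufficiency, we pass to a finite environment and verify convergence monotonicity there.

\smallskip\noindent\textbf{Step 1: A finite environment.} Let $x\in F(\theta)\setminus F(\theta')$. By monotonicity, some agent $i$ has a consequence that is weakly worse than $x_i$ at $\theta$ and strictly better at $\theta'$. Lower its transfer slightly, so that both comparisons are strict. Fix one such \emph{test} for each triple $(x,\theta,\theta')$. Let $C_i(x,\theta)$ consist of $x_i$ and agent $i$'s tests for $(x,\theta)$. Let $x_i^-$ be $x_i$ with its transfer lowered by $\varepsilon>0$. Choose $\varepsilon$ so small that, for every $\theta$ and $x\in F(\theta)$, agent $i$ strictly prefers $x_i^-$ at $\theta$ to all her tests for $(x,\theta)$.

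Let $\Delta$ be the finite set of decisions that occur in optimal outcomes or tests. Choose $H>|v_i(d,\theta)-v_i(d',\theta)|$ for all $i$, $\theta$ and $d,d'\in\Delta$. Let $V\subset\mathbb{R}$ be a finite set containing $0$, $H$ and all the transfers in the consequences $x_i$, $x_i^-$ and the tests. Put $X_i=\Delta\times V$ and $Z=\Delta\times V^n$. A large fine on every agent is a bad outcome.

Because of the tests, states that induce the same profile have the same value of $F$. For the same reason, $(x;C(x,\theta))$ is safe whenever $x\in F(\theta)$.

Take $Y_i=X_i$. A position is safe whenever some agent's menu contains a consequence that she strictly prefers to her current one in every state. For $a=(d,t_i)\in X_i$, let $y^a$ be the outcome with decision $d$, transfer $t_i$ to agent $i$, and transfer $0$ to the others. Since the others always prefer $(d,H)$ to $(d,0)$, the outcomes $y^a$ show that every nonempty menu is viable. Hence (C1) holds, and $L_i(c,Q)\subseteq E_i^1(c,Q)$ for all $i$, $c$ and $Q$.

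\smallskip\noindent\textbf{Step 2: Reversed profiles.} Let $Q$ be the reverse of the profile of some state. Then $(d,H)\in E_j^1((d,0),Q)$ for all $j$ and $d$. The witnesses $y^a$ give $E_i^2(c,Q)=X_i$ for all $i$ and $c$.

\smallskip\noindent\textbf{Step 3: True profiles.} Let $Q$ be the profile of $\theta$, and fix $x\in F(\theta)$, with decision $d^*$. In the menu $C_j(x,\theta)\cup\{x_j^-\}$, only $x_j$ is strictly better than $x_j^-$. The outcome $x$ is a witness for it in (\ref{star}) with $r=1$. So $x_j\in E_j^2(x_j^-,Q)$ for all $j$.

Next consider the outcome that gives $(d^*,H)$ to agent $i$ and $x_j^-$ to every $j\ne i$. Agent $j$ always prefers $x_j$ to $x_j^-$. So this outcome shows that the menu $\{c,(d^*,H)\}$ satisfies (\ref{star}) with $r=2$. Hence $(d^*,H)\in E_i^3(c,Q)$ for all $i$ and $c$.

Finally, every agent always prefers $(d^*,H)$ to every $(d,0)$. The witnesses $y^a$ thus give $E_i^4(c,Q)=X_i$. This proves (C2), and Theorem \ref{th:main} applies.
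\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{pr:bad}}]
Suppose that such a mechanism exists, with outcomes $a$ and $b$. Call an agent \emph{pivotal} against the others' messages if she can obtain both outcomes. At every message profile at least two agents are pivotal. Otherwise, let two non-pivotal agents prefer the other outcome and let the third prefer the current one. This gives an equilibrium with the wrong outcome.

Fix one agent's message and nonempty sets of messages for the other two. The resulting table of outcomes has a constant row or a constant column. Otherwise, when these two agents disagree, the loser always has an improving move within the table. Call this property $(\dagger)$.

Let $\{i,j,l\}=N$, and suppose that $j$ is not pivotal against $(m_i,m_l)$. Then $i$ is pivotal against $(m_j,m_l)$ for every $m_j$. Consider the sets $\{m_j\mid g(m_i',m_j,m_l)=b\}$ as $m_i'$ varies. They are nested, by $(\dagger)$ applied to $2\times2$ tables. Since $i$ is always pivotal here, their union is $M_j$ and their intersection is empty. So one of them is $M_j$ and another is empty. Thus, given $m_l$, agent $i$ has one message that yields $a$ and one that yields $b$, whatever $j$ does. The same holds with $i$ and $l$ interchanged.

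By $(\dagger)$, some agent $j$ is not pivotal against some pair $(m_i,m_l)$. Let $M_i'$ and $M_l'$ be the sets of messages that occur in pairs against which this $j$ is not pivotal. Fix any $m_j$. By the previous paragraph, every row and every column of the table on $M_i'\times M_l'$ contains both outcomes. This contradicts $(\dagger)$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Angluin, D. (1988). Queries and concept learning. \emph{Machine Learning} 2, 319--342.

Banerjee, S., Y.-C. Chen and Y. Sun (2025). Correlated equilibrium implementation: Navigating toward social optima with learning dynamics. arXiv:2506.03528.

Boros, E., V. Gurvich, K. Makino and D. Papp (2010). Acyclic, or totally tight, two-person game forms: Characterization and main properties. \emph{Discrete Mathematics} 310, 1135--1151.

Cabrales, A. (1999). Adaptive dynamics and the implementation problem with complete information. \emph{Journal of Economic Theory} 86, 159--184.

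Cabrales, A. and R. Serrano (2011). Implementation in adaptive better-response dynamics: Towards a general theory of bounded rationality in mechanisms. \emph{Games and Economic Behavior} 73, 360--374.

Demuynck, T., P. J.-J. Herings, R. D. Saulle and C. Seel (2019). The myopic stable set for social environments. \emph{Econometrica} 87, 111--138.

Dijkstra, E. W. (1974). Self-stabilizing systems in spite of distributed control. \emph{Communications of the ACM} 17, 643--644.

Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

Healy, P. J. and L. Mathevet (2012). Designing stable mechanisms for economic environments. \emph{Theoretical Economics} 7, 609--661.

Jackson, M. O. (1992). Implementation in undominated strategies: A look at bounded mechanisms. \emph{Review of Economic Studies} 59, 757--775.

Knuth, D. E. (1976). \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal.

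Koray, S. and K. Yildiz (2018). Implementation via rights structures. \emph{Journal of Economic Theory} 176, 479--502.

Korpela, V., M. Lombardi and R. D. Saulle (2021). An implementation approach to rotation programs. arXiv preprint. Later version: Designing rotation programs: Limits and possibilities, \emph{Games and Economic Behavior} 143 (2024), 77--102.

Korpela, V., M. Lombardi and H. Vartiainen (2020). Do coalitions matter in designing institutions? \emph{Journal of Economic Theory} 185, 104953.

Kukushkin, N. S. (2011). Acyclicity of improvements in finite game forms. \emph{International Journal of Game Theory} 40, 147--177.

Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.

Mathevet, L. (2010). Supermodular mechanism design. \emph{Theoretical Economics} 5, 403--443.

Meir, R., M. Polukarov, J. S. Rosenschein and N. R. Jennings (2017). Iterative voting and acyclic games. \emph{Artificial Intelligence} 252, 100--122.

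Monderer, D. and L. S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14, 124--143.

Moore, J. and R. Repullo (1990). Nash implementation: A full characterization. \emph{Econometrica} 58, 1083--1099.

Saijo, T. (1988). Strategy space reduction in Maskin's theorem: Sufficient conditions for Nash implementation. \emph{Econometrica} 56, 693--700.

Sandholm, W. H. (2002). Evolutionary implementation and congestion pricing. \emph{Review of Economic Studies} 69, 667--689.

Sj\"ostr\"om, T. (1991). On the necessary and sufficient conditions for Nash implementation. \emph{Social Choice and Welfare} 8, 333--340.

Tamura, A. (1993). Transformation from arbitrary matchings to stable matchings. \emph{Journal of Combinatorial Theory, Series A} 62, 310--323.

\endgroup
\end{document}
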